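\documentclass[prd,aps,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Standard cosmic expansion as the attractor of a covariant friction
that removes a huge cosmological constant of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ref.~\cite{Rebhan}, Rebhan reduced a huge positive cosmological constant
to the observed dark energy density $\varrho_0$ by a friction term acting on
an empty homogeneous universe. That term also suppresses the expansion
driven by matter, a common defect of adjustment mechanisms. Here the friction
is given a conserved covariant form that needs no symmetry, and a friction
law is constructed that is free of this defect.

For vacuum energy of any size and sign and all non-contracting initial data,
a homogeneous isotropic universe of dust and radiation approaches the exact
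flat $\Lambda$CDM expansion law, with Newton's constant for both components.
For a friction number of 30, ten e-folds reduce the initial mismatch by more
than 122 orders of magnitude. On the flat attractor the linear perturbations
obey Einstein's equations at all wavelengths. During electron-positron
annihilation $H^2$ deviates by less than 5 percent. Without any symmetry the
volume never recollapses, and under stated energy and curvature conditions
the effective vacuum density is $\varrho_0+\mathcal{O}(a^{-2})$ as long as
the solution exists. The model uses a preferred foliation and is not derived
from an action. $\varrho_0$ remains an input, but is independent of the
vacuum energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether a causal process can remove a huge vacuum energy from
arbitrary initial data and leave behind standard cosmology itself. We first
recall the model from which we start and what has been achieved elsewhere.
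Units with $8\pi G=c=1$ are used.

In Ref.~\cite{Rebhan} the transfer of information to newly created space is
assumed to slow the expansion of a closed universe according to
\begin{equation}\label{eq:old}
 \ddot a=-f\dot a+\tfrac13\varrho_\Lambda a .
\end{equation}
The friction builds up a negative density
$\varrho_f=-(6f/a^2)\int_0^t\dot a^2dt'$. For a start from rest at $a=a_i$,
and with $x=a/a_i$, the main result is, to high accuracy,
\begin{equation}\label{eq:oldresult}
 \varrho_\Lambda+\varrho_f=\varrho_0+\varrho_\Lambda/x^2 .
\end{equation}
The observed $\varrho_0$ requires $f\approx10^{61}$ in Planck units. Whether
the friction picture survives at lower symmetry was left open.

Two further limitations appear when matter with $\rho+3p\ge0$ is added to
Eq.~(\ref{eq:old}). With $H=\dot a/a$ one has
\[
 \dot H=-H^2-fH+\tfrac13\varrho_\Lambda-\tfrac16(\rho+3p)
 \le-H^2-fH+\tfrac13\varrho_\Lambda .
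\]
For $\varrho_\Lambda<0$ the expansion ends after a finite time. For
$\varrho_\Lambda>0$ and $H(0)=0$, $H$ never exceeds the positive zero of the
right side, which is the tiny final rate. A hot big bang therefore cannot
obey this equation. In Ref.~\cite{Rebhan} it is placed in a separate
subuniverse.

Other approaches to the cosmological constant problem \cite{Weinberg} fall
short of our aim in different ways.
1.~In the trace-free Einstein equations \cite{Ellis} the vacuum energy drops
out, but an integration constant must be tuned instead. In sequestering
\cite{KP} and its recent relatives \cite{KMP} this constant is fixed by an
average over all of space-time, the future included.
2.~Self-tuning scalar fields \cite{Fab} act causally but tend to screen
matter too, which remains an obstacle in current work \cite{Mu,Tian}.
Tempered models \cite{AL,KT} do admit matter and radiation eras. They contain
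an additional propagating scalar, whose stability and fifth force have to be
controlled.
3.~In the feedback model of Ref.~\cite{BNS} the remaining vacuum density is
always comparable to the matter density, and it is argued there that any
successful feedback seems to need this.
4.~The gravitational aether \cite{Afshordi} is closest to our model. It also
has a preferred frame and no known action. In it radiation gravitates $4/3$
times as strongly as dust, which is excluded at 4--5 standard deviations
\cite{Narimani}. In the Palatini filter of Ref.~\cite{Bauer}, too, the
gravitational constant of the radiation era is changed.

The difficulty is that a law must not refer to the matter density $\rho$,
because separating $\rho$ from $\varrho_\Lambda$ is the very tuning to be
avoided. Only $h=\rho+p$ is unambiguous. However, the recent history of $h$
determines an estimate $\hat\varrho$ of $\rho$ that becomes exact for every
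mixture of dust and radiation. We replace Eq.~(\ref{eq:old}) by
\begin{equation}\label{eq:H}
 6\dot H=-\sigma\,(3H^2-\varrho_0)+\max(\sigma\hat\varrho-3h,\,0),
\end{equation}
with constants $\varrho_0>0$ and $\sigma\ge6$. The friction is now quadratic
in $\dot a$, and its coefficient $\sigma$ is a moderate pure number. The
maximum ensures that the friction cannot reverse the expansion.

In Sec.~\ref{sec:basic}, Eq.~(\ref{eq:H}) is obtained from field equations
without symmetry. In Sec.~\ref{sec:sol} it is shown that all homogeneous
isotropic solutions with dust and radiation tend to
$3H^2=\varrho_0+\varrho_{\rm dust}+\varrho_{\rm rad}$, and bounds are derived
for other matter and for inhomogeneous solutions. In Sec.~\ref{sec:einstein}
the perturbations are shown to be those of general relativity. We know of no
earlier causal mechanism for which these properties have been established
together.

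Several ingredients are borrowed. The form of the stress tensor is that of
the cuscuton \cite{Cuscuton}. This theory and VCDM \cite{VCDM} are known to
allow general expansion histories without new propagating modes. Treating
gravity as a filter that blocks constant sources goes back to
Ref.~\cite{ADDG}, and building a model of the expected signals into a
feedback loop is the internal model principle of control theory \cite{FW}.
New are the friction law and the results derived from it.

\section{Basic equations and initial conditions}
\label{sec:basic}

Space-time is foliated by closed slices of constant mean curvature, either
three-spheres ($k=1$) or three-tori ($k=0$). No symmetry is assumed. We write
\[
 ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j,\qquad
 \partial_t\gamma_{ij}=2N\,\big(A_{ij}+H(t)\gamma_{ij}\big),
\]
where $N>0$ and $A_{ij}$ is trace-free. Brackets $\av{\;}$ denote the volume
average over a slice. The time is normalized by $\av N=1$, and $a(t)$ is
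defined by the volume, $V=2\pi^2a^3$. Then $\dot V=3HV$, so $H=\dot a/a$
holds exactly.

With the unit normal $n_\mu=-N\nabla_\mu t$ and
$\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$, the field equations are
\begin{equation}\label{eq:field}
 G_{\mu\nu}=T_{\mu\nu}-\varrho_\Lambda g_{\mu\nu}+F_{\mu\nu},\qquad
 F_{\mu\nu}=-\varrho_f(t)\,g_{\mu\nu}+\frac{q(t)}{N}\,\gamma_{\mu\nu}.
\end{equation}
Matter is minimally coupled, so $\nabla^\mu T_{\mu\nu}=0$. Let $\bar\nabla$
be the derivative within a slice. From
$\nabla^\mu\gamma_{\mu\nu}=3Hn_\nu+\bar\nabla_\nu\ln N$ we get
$\nabla^\mu(\gamma_{\mu\nu}/N)=3Hn_\nu/N$ and hence
$\nabla^\mu F_{\mu\nu}=(\dot\varrho_f+3Hq)\,n_\nu/N$. The Bianchi identity
thus reduces to the single ordinary differential equation
\begin{equation}\label{eq:cons}
 \dot\lambda=-3Hq\qquad\mbox{for}\qquad\lambda=\varrho_\Lambda+\varrho_f ,
\end{equation}
where $\lambda$ is the effective vacuum density. We are free to prescribe a
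law for $q(t)$.

Let $\rho$, $J_i$ and $S_{ij}$ be the energy density, momentum density and
stress of matter relative to $n^\mu$. Put $p=S^i{}_i/3$ and
$|A|^2=A_{ij}A^{ij}$, and let $R_{ij}$ be the Ricci tensor of the slice. The
standard $3{+}1$ decomposition \cite{Gourgoulhon} of Eq.~(\ref{eq:field})
gives
\begin{gather}
 3H^2+\tfrac12R-\tfrac12|A|^2=\rho+\lambda,\qquad
 \bar\nabla_jA^j{}_i=-J_i,\label{eq:constr}\\
 \partial_tA^i{}_j=-3HNA^i{}_j+
 \big[\bar\nabla^i\bar\nabla_jN-N(R^i{}_j-S^i{}_j)\big]^{\rm TF},
 \label{eq:A}
\end{gather}
where TF denotes the trace-free part, and
\[
 3\dot H=\bar\nabla^2N-N\big[R+9H^2-3\lambda-\tfrac32(\rho-p)\big]-\tfrac32q .
\]
Eliminating $9H^2-3\lambda$ with Eq.~(\ref{eq:constr}) turns the last
equation into
\begin{equation}\label{eq:lapse}
 -\bar\nabla^2N+WN=-3\dot H-\tfrac32q=\av{WN},\qquad
 W=\tfrac32(\rho+p+|A|^2)-\tfrac12R ,
\end{equation}
the second equality following by averaging. We define
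\begin{equation}\label{eq:h}
 h=\tfrac23\av{WN}+\frac{2k}{a^2},\qquad\mbox{so that}\qquad
 2\dot H=-h-q+\frac{2k}{a^2}.
\end{equation}
In a Friedman-Robertson-Walker (FRW) universe, $h=\rho+p$.

The choice $q=2fH+\frac23\varrho_f$ reproduces Eq.~(\ref{eq:old}) in the
empty FRW case. It therefore extends the model of Ref.~\cite{Rebhan} to
space-times without symmetry, as a friction acting on the total volume. Our
choice is instead
\begin{equation}\label{eq:law}
 q=\frac{2k}{a^2}+\frac\sigma3\,(3H^2-\varrho_0)
   -\max\Big(\frac\sigma3\,\hat\varrho,\;h\Big),
\end{equation}
which, inserted in Eq.~(\ref{eq:h}), yields Eq.~(\ref{eq:H}). The estimate
$\hat\varrho$ is formed from two memory variables $u_1(t)$ and $u_2(t)$,
\begin{gather}
 \dot u_1=H(h-\sigma u_1),\qquad \dot u_2=H(u_1-\sigma u_2),\label{eq:u}\\
 \hat\varrho=\alpha u_1-\beta u_2,\qquad
 \alpha=\frac{\sigma^2}{4}-3,\qquad
 \beta=\frac{\sigma(\sigma-3)(\sigma-4)}{4}.\label{eq:est}
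\end{gather}
Equations~(\ref{eq:law})--(\ref{eq:est}) contain neither $\varrho_\Lambda$
nor $\varrho_f$, and they are unchanged if a multiple of $g_{\mu\nu}$ is
added to $T_{\mu\nu}$. A change of the vacuum energy therefore requires no
readjustment of $\sigma$ or $\varrho_0$.

At $t=0$ we admit all data that satisfy Eqs.~(\ref{eq:constr}) with
$H_i\ge0$, and arbitrary $u_1$, $u_2$. In particular we may take
$\varrho_f=0$, so that the vacuum energy initially acts in full. Solutions
are understood to be classical, with continuously differentiable $h(t)$.

For the analysis we also need the density $\varrho_m=3H^2+3k/a^2-\lambda$,
which does not enter the law. By Eq.~(\ref{eq:constr}), at every point of a
slice
\begin{equation}\label{eq:rhom}
 \varrho_m=\rho+\tfrac12|A|^2+\tfrac12\Big(\frac{6k}{a^2}-R\Big).
\end{equation}
It is the matter density including gravitational contributions, and equals
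$\rho$ in the FRW case. Equations~(\ref{eq:cons}) and (\ref{eq:h}) give
\begin{equation}\label{eq:rhodot}
 \dot\varrho_m=-3Hh .
\end{equation}

\section{Solutions}
\label{sec:sol}

\subsection{Lower bound for the expansion $x(t)$}

Put $H_*=\sqrt{\varrho_0/3}$. Equation~(\ref{eq:H}) implies
$\dot H\ge\frac\sigma2(H_*^2-H^2)$, and
$\tilde H=H_*\tanh(\sigma H_*t/2)$ satisfies this with equality. The
difference $Z=H-\tilde H$ obeys $\dot Z\ge-\frac\sigma2(H+\tilde H)Z$ with
$Z(0)\ge0$, and so remains non-negative. Hence
\begin{equation}\label{eq:lower}
 H\ge H_*\tanh\frac{\sigma H_*t}{2},\qquad
 x\ge\Big(\cosh\frac{\sigma H_*t}{2}\Big)^{2/\sigma}.
\end{equation}
No symmetry or energy condition was used. The total volume never recollapses,
even for a huge negative $\varrho_\Lambda$. We may therefore use $s=\ln x$ as
independent variable, and write $D=d/ds$.

\subsection{Calculation of the effective vacuum density $\lambda$}

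The deviation from the standard flat expansion law is
\begin{equation}\label{eq:eps}
 \varepsilon=3H^2-\varrho_0-\varrho_m=\lambda-\varrho_0-\frac{3k}{a^2},
\end{equation}
and the error of the estimate is $E=\hat\varrho-\varrho_m$. From
Eqs.~(\ref{eq:u}), (\ref{eq:est}) and (\ref{eq:rhodot}), with
$\alpha\sigma-\beta=\frac74\sigma^2-6\sigma$, we get
\[
 (D+\sigma)^2\hat\varrho=\big[\alpha(D+\sigma)-\beta\big]h
 =\Big[\Big(1-\frac{\sigma^2}{12}\Big)D^2
   +\Big(2\sigma-\frac{7\sigma^2}{12}\Big)D\Big]\varrho_m .
\]
Subtracting $(D+\sigma)^2\varrho_m$ leaves
\begin{equation}\label{eq:E}
 (D+\sigma)^2E=\sigma^2\Delta\qquad\mbox{with}\qquad
 \Delta=-\tfrac1{12}(D+3)(D+4)\varrho_m .
\end{equation}
The source $\Delta$ vanishes for $\varrho_m=C_dx^{-3}+C_rx^{-4}$, whatever
the constants $C_d$ and $C_r$. This is the reason for the values of $\alpha$
and $\beta$. In terms of
\[
 (\cL\phi)(s)=\sigma\int_0^s\e^{-\sigma(s-s')}\phi(s')\,ds',\qquad
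 (D+\sigma)\cL\phi=\sigma\phi ,
\]
the solution is
\begin{equation}\label{eq:E1}
 E=(c_1+c_2s)\,x^{-\sigma}+\cL^2\Delta ,
\end{equation}
where $c_1$ and $c_2$ are the initial values of $E$ and of
$(D+\sigma)E=\sigma^2h/4-\beta u_1-\sigma\varrho_m$.

A second form contains no derivatives of $\varrho_m$. Put
$r=\varrho_m-C_dx^{-3}-C_rx^{-4}$ with any $C_d$, $C_r$, and use
$(D+3)(D+4)=(D+\sigma)^2-(2\sigma-7)(D+\sigma)+(\sigma-3)(\sigma-4)$. This
gives
\begin{equation}\label{eq:E2}
 E=(c_1'+c_2's)\,x^{-\sigma}-\tfrac1{12}\big[\sigma^2r
 -\sigma(2\sigma-7)\cL r+(\sigma-3)(\sigma-4)\cL^2r\big],
\end{equation}
with $c_1'$ and $c_2'$ fixed by the initial data and by $C_d$, $C_r$.

Since $D(3H^2)=6\dot H$, Eqs.~(\ref{eq:H}) and (\ref{eq:rhodot}) combine to
\begin{equation}\label{eq:epsode}
 (D+\sigma)\varepsilon=\max(\sigma E,\;3h-\sigma\varrho_m).
\end{equation}
If $3h\le\sigma\varrho_m$, the second entry is not positive, so the modulus
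of the right side is at most $\sigma|E|$. Then
\begin{equation}\label{eq:epsE}
 |\varepsilon|\le|\varepsilon_i|\,x^{-\sigma}+\cL|E| .
\end{equation}
In the FRW case this condition holds for all matter with $|p|\le\rho$,
because $\sigma\ge6$. Inserting Eq.~(\ref{eq:E1}), we arrive at our central
estimate,
\begin{equation}\label{eq:main}
 \big|3H^2-\varrho_0-\varrho_m\big|\le
 \Big(|\varepsilon_i|+\sigma|c_1|s+\frac\sigma2|c_2|s^2\Big)x^{-\sigma}
 +\cL^3|\Delta| .
\end{equation}
It involves no linearization. The vacuum energy enters only through the
initial value $\varepsilon_i$. We call the first term on the right the
transient.

\subsection{Properties of the solutions}

\subsubsection{Empty closed universe}

For the initial data of Ref.~\cite{Rebhan}, namely $k=1$, $\varrho_m=0$,
$H_i=0$ and $a_i^2=3/\varrho_\Lambda$, together with $u_1=u_2=0$, the
bounds~(\ref{eq:lower}) are attained. Therefore
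\[
 \lambda=\varrho_0\,(1-x^{-\sigma})+\varrho_\Lambda/x^2 .
\]
Apart from the negligible term $\varrho_0x^{-\sigma}$ this is
Eq.~(\ref{eq:oldresult}), which is thus contained as a special case.

\subsubsection{Dust and radiation}

In an FRW universe with any amounts of dust and radiation, $\Delta=0$.
Equations~(\ref{eq:eps}) and (\ref{eq:main}) give
\begin{equation}\label{eq:attr}
\begin{split}
 3H^2&=\varrho_0+\varrho_{\rm dust}+\varrho_{\rm rad}
      +\mathcal O(s^2x^{-\sigma}),\\
 \lambda&=\varrho_0+3k/a^2+\mathcal O(s^2x^{-\sigma})
\end{split}
\end{equation}
for every $\varrho_\Lambda$ and all admitted initial data. By
Eqs.~(\ref{eq:cons}) and (\ref{eq:epsode}), $q-2k/a^2=-D\varepsilon/3$ decays
in the same way. Data with $\varepsilon_i=c_1=c_2=0$ lie exactly on this
attractor.

The error decays faster than radiation. The standard law is therefore
approached already while matter dominates, and not only in the final de~Sitter
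stage. For $k=0$ the ratio $(\lambda-\varrho_0)/\varrho_m$ tends to zero, so
the tracking found in Ref.~\cite{BNS} is not a necessary feature of feedback.

As an example take $\sigma=30$ and $u_1=u_2=0$ initially, and let
$|\varepsilon_i|$ and the initial matter density be at most $\varrho_P$, a
density of Planck size. Then $|c_1|\le\varrho_P$ and $|c_2|\le270\varrho_P$.
At $s=10$, Eq.~(\ref{eq:main}) gives
\[
 |\varepsilon|\le4.1\cdot10^5\,\e^{-300}\varrho_P<10^{-124}\varrho_P .
\]

A phase transition may change the vacuum energy by any amount of either sign.
Equation~(\ref{eq:lower}) holds throughout the transition. Its end therefore
supplies admissible initial data, from which Eq.~(\ref{eq:attr}) applies anew
with the same $\varrho_0$.

\subsubsection{Mass thresholds and nucleosynthesis}

When a particle species becomes non-relativistic, $\Delta$ is temporarily
different from zero. In the FRW case $(D+3)\varrho_m=-3p$, so
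\[
 \Delta=\tfrac14(D+4)\,p ,
\]
which is additive over the components. Suppose that $|\Delta|\le\eta\varrho_*$,
where $\eta$ is constant and $x^4\varrho_*$ is positive and non-decreasing.
The latter holds for any conserved density with $p\le\rho/3$. Then
$\varrho_*(s')\le\e^{4(s-s')}\varrho_*(s)$ for $s'\le s$, whence
$\cL\varrho_*\le\mu\varrho_*$ with $\mu=\sigma/(\sigma-4)$. Apart from the
transient, Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:thr}
 |\varepsilon|\le\eta\,\mu^3\varrho_* .
\end{equation}

The important case is electron-positron annihilation, which overlaps with
nucleosynthesis. We use the usual idealization of an adiabatic ideal plasma of
photons and pairs at temperature $T$ and zero chemical potential. Baryons and
dark matter are dust, and three massless neutrino species are decoupled, with
$T_\nu\ge(4/11)^{1/3}T$. Only the plasma contributes to $\Delta$. Its
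pressure is $p=T^4P$ with
\[
 P=\frac{\pi^2}{45}+\frac{2}{3\pi^2}\int_z^\infty
   \frac{(w^2-z^2)^{3/2}}{\e^w+1}\,dw,\qquad z=\frac{m_e}{T}.
\]
Let $\theta=T\,d/dT$, $P_1=\theta P$ and $B=P_1+\theta P_1$. From
$\rho+p=\theta p$ and $D\rho=-3(\rho+p)$ follows
$Dp=-3(\theta p)^2/(\theta^2p-\theta p)$. With $\theta p=T^4(4P+P_1)$ and
$\theta^2p-\theta p=T^4(12P+6P_1+B)$ we obtain
\begin{equation}\label{eq:plasma}
 \frac{\Delta}{T^4}=\frac{4PB-3P_1^2}{4\,(12P+6P_1+B)} .
\end{equation}
Differentiating the integral and substituting $w=z/\sqrt{1-v^2}$ gives
\[
 P_1=\int_0^1v^2\,Y\,dv,\qquad B=\int_0^1(1-2v^2)\,Y\,dv,\qquad
 Y=\frac{2}{\pi^2}\frac{w^4}{\e^w+1}.
\]
Here $0\le Y\le(2/\pi^2)(4/\e)^4<0.951$. The positive and negative parts of
$1-2v^2$ have the integrals $\sqrt2/3$ and $(\sqrt2-1)/3$. At all temperatures
we therefore have
\[
 P\ge0.219,\qquad 0\le P_1\le0.32,\qquad -0.14\le B\le0.45 .
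\]
The neutrino density is at least
$\frac{21}{8}(\frac4{11})^{4/3}\frac{\pi^2}{15}T^4>0.448\,T^4$, so that
$\varrho_m\ge(3P+0.448)T^4>T^4$.

A positive $\Delta$ requires $B>0$, and then
\[
 \frac{\Delta}{\varrho_m}\le\frac{PB}{(12P+B)(3P+0.448)}<0.03 .
\]
Indeed, in the given range the middle expression increases with $B$ and
decreases with $P$, and it equals $0.029$ at $B=0.45$, $P=0.219$. For the
other sign, Eq.~(\ref{eq:plasma}) shows that $-\Delta\le0.03\,T^4$ is
equivalent to
\[
 3P_1^2-0.72P_1\le1.44P+(4P+0.12)B .
\]
This holds, since the left side is at most $0.077$ and the right side at
least $0.88P-0.017>0.17$.

Thus Eq.~(\ref{eq:thr}) applies with $\eta=0.03$ and $\varrho_*=\varrho_m$.
For $\sigma\ge30$ we have $\mu^3<1.54$, and throughout the annihilation
\begin{equation}\label{eq:bbn}
 \big|3H^2-\varrho_0-\varrho_m\big|<0.047\,\varrho_m .
\end{equation}
The corresponding deviation of the gravitational aether is $1/3$ and lasts
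for the whole radiation era, whereas ours dies out after the annihilation.
The bound~(\ref{eq:bbn}) lies within the range
$G_{\rm BBN}/G_0=0.99^{+0.06}_{-0.05}$ found at two standard deviations in
Ref.~\cite{Alvey}. This comparison is only indicative, because a constant
$G_{\rm BBN}$ was assumed there.

Neutrino masses can be treated similarly. Free particles of energy $\omega$
and speed $v$ have $p=\sum\omega v^2/(3V)$, and their momenta scale as $1/a$.
Hence $D(\omega v^2)=-\omega v^2(2-v^2)$ and
$\Delta=-\sum\omega v^2(1-v^2)/(12V)$, so $|\Delta|\le\varrho_\nu/48$. For
$\sigma\ge30$ the resulting deviation is below $0.033\,\varrho_\nu$.

\subsubsection{Solutions without symmetry}

We now allow inhomogeneities of any size and assume only that
\begin{itemize}
\item[(a)] matter satisfies $\rho\ge0$ and $\rho+3p\ge0$;
\item[(b)] every slice has a point at which $R\le6k/a^2$.
\end{itemize}
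On the torus (b) is automatic, because it carries no metric of positive
scalar curvature \cite{SY}. Evaluating Eq.~(\ref{eq:rhom}) at the point in (b)
gives $\varrho_m\ge0$. Using Eq.~(\ref{eq:rhom}) to eliminate $R$ from $W$
gives
\begin{equation}\label{eq:W}
 W=\varrho_m-\frac{3k}{a^2}+|A|^2+\tfrac12(\rho+3p).
\end{equation}
With (a) and $\av N=1$ it follows that $h\ge\frac23\varrho_m\ge0$, and by
Eq.~(\ref{eq:rhodot})
\begin{equation}\label{eq:mono}
 0\le\varrho_m\le\varrho_m(0)\,x^{-2}.
\end{equation}
In general relativity this is the monotonicity of the reduced Hamiltonian of
Fischer and Moncrief \cite{FM}, extended to a cosmological constant and
matter in Refs.~\cite{FK,MM}. It survives here because $q$ has cancelled from
Eq.~(\ref{eq:rhodot}).

Since $\cL x^{-2}\le\sigma x^{-2}/(\sigma-2)$, Eq.~(\ref{eq:E2}) with
$r=\varrho_m$ shows that $E$, and hence $\hat\varrho$, is bounded by a
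constant times $x^{-2}$. Because $h\ge0$, Eq.~(\ref{eq:H}) implies
$0\le(D+\sigma)(3H^2-\varrho_0)\le\sigma|\hat\varrho|$. Integrating this and
using $\lambda=3H^2+3k/a^2-\varrho_m$, we obtain
\begin{equation}\label{eq:nohair}
 |3H^2-\varrho_0|+|\lambda-\varrho_0|\le C/x^2 ,
\end{equation}
where $C$ depends only on $\sigma$, $\varrho_0$ and the initial data. Thus
the decay law~(\ref{eq:oldresult}) holds as an inequality for either sign of
$\varrho_\Lambda$, with matter and without symmetry, as long as the solution
and its foliation exist. By Eq.~(\ref{eq:lower}) the decay is exponential
in $t$.

The attractor~(\ref{eq:attr}) is also insensitive to small disturbances,
however rapidly they vary. Suppose that $3h\le\sigma\varrho_m$ and that
$\varrho_m$ differs from a mixture $\varrho_*$ of dust and radiation by at
most $\eta\varrho_*$, for instance through binding energies. Then
Eqs.~(\ref{eq:E2}) and (\ref{eq:epsE}) give, apart from a transient,
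\[
 |\varepsilon|\le\frac{\mu}{12}\big[\sigma^2+\sigma(2\sigma-7)\mu
 +(\sigma-3)(\sigma-4)\mu^2\big]\,\eta\varrho_* .
\]
For $\sigma=30$ and $\eta=10^{-5}$ this is less than $0.004\,\varrho_*$.

\subsubsection{Existence for all times}

For homogeneous data, existence need not be assumed. Consider a diagonal
Bianchi~IX metric on the sphere with radii $a_1,a_2,a_3$, where
$a^3=a_1a_2a_3$, containing comoving fluids with smooth equations of state
$0\le p(\rho)\le\rho$. With $N=1$, Eqs.~(\ref{eq:H}), (\ref{eq:A}) and
(\ref{eq:u}) and the equations for the radii and densities form a locally
Lipschitz system of ordinary differential equations. If $\lambda$ is defined
by Eq.~(\ref{eq:constr}), all components of Eq.~(\ref{eq:field}) hold, and
Eq.~(\ref{eq:cons}) follows from the Bianchi identity.

With $\xi_j=a_j^2$, Schur's inequality and the inequality of the arithmetic
and geometric means give
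\[
 \tfrac12a^6R=2\sum_{i<j}\xi_i\xi_j-\sum_j\xi_j^2
 \le\frac{9\,\xi_1\xi_2\xi_3}{\xi_1+\xi_2+\xi_3}\le3a^4 .
\]
So (b) holds, all three terms in Eq.~(\ref{eq:rhom}) are non-negative, and
$h\le2\varrho_m$. By Eqs.~(\ref{eq:mono}), (\ref{eq:nohair}) and
(\ref{eq:u}), the quantities $\rho$, $|A|$, $H$, $u_1$ and $u_2$ are bounded.
The radii can then reach neither zero nor infinity in finite time. The
solution exists for all $t\ge0$, with $H\to H_*$ and $|A|\to0$. This includes
the closed FRW case, and the flat case follows in the same way. In general
relativity, by contrast, Wald's theorem \cite{Wald} covers Bianchi~IX only if
the cosmological constant is positive and sufficiently large.

\section{Interpreting the attractor as a solution of Einstein's equations}
\label{sec:einstein}

On the attractor with $k=0$ we have $q=0$ and $\lambda=\varrho_0$, so that
Eq.~(\ref{eq:field}) reads
\begin{equation}\label{eq:GR}
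 G_{\mu\nu}+\varrho_0g_{\mu\nu}=T_{\mu\nu}.
\end{equation}
This agreement extends to perturbations. Consider a mode of comoving wave
number $\kappa\neq0$ on any flat FRW solution with $h\ge0$, on or off the
attractor. The quantities $H$, $q$, $\lambda$, $u_1$ and $u_2$ depend on $t$
alone and are driven by spatial averages, to which the mode does not
contribute at first order. They remain unperturbed. With $N=1+\nu$,
Eqs.~(\ref{eq:lapse}) and (\ref{eq:W}) give
\begin{equation}\label{eq:nu}
 \Big(\frac{\kappa^2}{a^2}+\frac32h\Big)\nu=-\frac12(\delta\rho+3\,\delta p).
\end{equation}
The coefficient on the left is positive, so $\nu$ is always determined.

The remaining equations are the linearizations of Eqs.~(\ref{eq:constr}) and
(\ref{eq:A}), of the equation for $\partial_t\gamma_{ij}$, and of the matter
equations. None of them contains $q$ or $\lambda$. The complete linear system
is thus that of general relativity in the gauge of uniform expansion
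\cite{Bardeen}, and the friction enters only through the background function
$a(t)$. For example, a perfect fluid with $J_i=\partial_i\psi$ obeys
\[
 \delta\dot\rho+3H(\delta\rho+\delta p+h\nu)=\frac{\kappa^2}{a^2}\psi,\qquad
 \dot\psi+3H\psi=-\delta p-h\nu ,
\]
and, in the absence of anisotropic stress, a gravitational wave of amplitude
$\chi$ obeys $\ddot\chi+3H\dot\chi+\kappa^2\chi/a^2=0$.

Even while the vacuum energy is being removed, there is consequently no
additional propagating mode, gravitational waves travel at the speed of
light, and sound speeds are unchanged. At short wavelengths,
Eq.~(\ref{eq:nu}) is Poisson's equation with Newton's constant and the
standard source $\rho+3p$. On the attractor $a(t)$ is the standard function
as well. There the scalar, vector and tensor perturbations of every
wavelength coincide with those of Eq.~(\ref{eq:GR}).

\section{Supplements}

\begin{enumerate}

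\item No causal law that ignores constant shifts of the vacuum energy can be
exact for all equations of state. Let $h\propto a^{-4}$ up to $a=a_1$, and let
it continue either as $a^{-4}$ or as $a^{-3}$. With $\rho$ normalized to
vanish at infinite dilution, both histories have $0\le p\le\rho/3$, and
$\rho(a_1)$ equals $3h/4$ or $h$ respectively. Up to $a_1$ their stress
tensors differ only by a constant multiple of $g_{\mu\nu}$. From the same
initial geometry and memory the law therefore gives the same value of
$3H^2-\varrho_0$ at $a_1$. This value misses at least one of the two
densities by a fraction $1/7$ or more. Some error term like the last one in
Eq.~(\ref{eq:main}) is thus unavoidable. A related qualitative argument is
given in Ref.~\cite{BNS}.

\item Replacing the estimate $\hat\varrho$ by the instantaneous value $h$ and
imposing $3H^2-\varrho_0=h$ gives the expansion law of the gravitational
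aether, with its factor $4/3$ for radiation. It is the memory in
Eq.~(\ref{eq:u}) that removes this factor.

\item For $k=1$ the friction cancels the curvature term in the expansion law,
as it does in Ref.~\cite{Rebhan}. The curvature remains present in the
geometry and hence in distances. Its observed smallness still requires a large
$a$.

\item\label{su:infl} The friction also removes the potential energy of a
slowly rolling inflaton. To make room for inflation, the right side of
Eq.~(\ref{eq:law}) can be multiplied by a positive function of $H$ that equals
one below some $H_1>H_*$ and is small far above it. Equation~(\ref{eq:lower})
survives, since its proof needs the law only for $H<H_*$. The other results
apply from any time on after which $H$ stays below $H_1$. We have not worked
out such a model of inflation.

\item On the torus, under condition (a), Eq.~(\ref{eq:W}) gives $W\ge0$. By
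the maximum principle, Eq.~(\ref{eq:lapse}) then has a unique positive
solution with $\av N=1$ on every slice. We have not, however, proved
well-posedness of the nonlinear Cauchy problem without symmetry, or long-time
existence of the foliation. Outside the homogeneous case,
Eqs.~(\ref{eq:lower}) and (\ref{eq:nohair}) are a priori estimates.

\end{enumerate}

\section{Conclusions}

The result of Ref.~\cite{Rebhan} concerns an empty, homogeneous and isotropic
universe with positive vacuum energy. With the friction
tensor~(\ref{eq:field}) and the law~(\ref{eq:law}), its decay law extends to
vacuum energy of either sign, to phase transitions and to matter, and as an
estimate to space-times without symmetry. For dust and radiation, the flat
$\Lambda$CDM expansion law attracts all non-contracting FRW data, and on the
flat attractor the linear perturbations are those of general relativity.
Neither a tuned integration constant nor information about the future is
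needed.

The model is phenomenological. It selects a foliation, couples to averages
over closed slices, and has not been derived from an action or from a theory
of information transfer. It thereby lies outside the assumptions of
Weinberg's no-go argument \cite{Weinberg}. It also does not explain the value
of $\varrho_0$. That value is an input, as $f$ is in Ref.~\cite{Rebhan}, but
it no longer depends on the vacuum energy. The model can be distinguished from
$\Lambda$CDM through the small, calculable changes of the expansion rate that
occur whenever a particle species becomes non-relativistic.

\end{document}
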